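\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\begin{document}
\title{Spectrum Sharing between Wireless Networks\\ with Unrestricted Protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $M$ rival wireless networks, each with $N$ randomly placed links per unit area, sharing one band. Grokop and Tse showed that when two such networks use random access, equilibrium throughput vanishes as $N$ grows if the pathloss exponent $\alpha$ is below 4, and survives if it is above 4. We lift the restriction to random access, count all interferers, and show that throughput can survive for every $\alpha>2$. When links have an average power budget, as in the Gaussian interference game, \emph{every} equilibrium is within a factor $O(M^{\alpha/2-1})$ of full cooperation, whatever the density. This order is tight. When links transmit at a fixed power and each network may schedule its own links arbitrarily, there is an equilibrium within a density-independent factor of full cooperation, for every $M$ and every $\alpha>2$. In this second game each stationary equilibrium is either efficient in this sense or has throughput $O(N^{1-\alpha/2})$. The latter kind exists when there are many networks, and is impossible for two networks when $\alpha$ is large enough.
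\end{abstract}

\section{Introduction}
A selfish link on an unlicensed band has little reason to leave any of the band to its neighbors. In the Gaussian interference game \cite{ygc,epw} with flat channels, it is an equilibrium for every link to spread its power over all frequencies. This is ruinous in a dense deployment. With $N$ links per unit area the interference at a typical receiver is of order $N^{\alpha/2}$, so the throughput per unit area decays like $N^{1-\alpha/2}$, whereas coordination would keep it constant.

Grokop and Tse \cite{gt} asked whether this loss persists when the players are whole networks, which care about the interference among their own links. They analyzed two networks, each choosing a random access probability, and kept only the nearest interferer. The price of anarchy turned out to grow without bound in the density for $\alpha<4$, and to stay bounded for $\alpha>4$. They wanted a conclusion for more capable protocols, and gave simulations of one such protocol. Since $\alpha<4$ in many environments, it matters whether their threshold comes from competition itself or from random access.

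We show that it comes from random access. We consider any number $M$ of networks and the two usual power constraints. Under an average power constraint a network may use any allocation over time and frequency. Here the price of anarchy is $\Theta(M^{\alpha/2-1})$ for all $\alpha>2$: the number of \emph{networks} takes the place of the density of \emph{links}. Under the fixed transmit power of \cite{gt}, a network may use any schedule based on the positions of its own nodes. Here an equilibrium with throughput bounded away from zero exists for all $\alpha>2$, and we prove that a gap separates such equilibria from all other stationary ones.

We know of no earlier density-independent guarantee for competing networks with unrestricted strategies. Hanawal, Altman and Baccelli \cite{hab} study random access games between individual nodes of a Poisson network, and list both carrier sensing and games between operators as future work. The bounds of \cite{ad,am} concern individual links that are penalized for failed transmissions. Two of our ingredients are known. The first is that strongly coupled links do better on disjoint frequencies. This is due to Hayashi and Luo \cite{hl} and, in the pairwise form with cross gains at least $1/2$, to Zhao and Pottie \cite{zp}. We use it as a statement about dominated strategies. The second is the optimal two-coloring of the plane for a random unit segment, from Bourgeat, Heinrich, Melotti and Robert \cite{bhmr}. Short proofs of both are included.

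Section 2 sets up the two games. Section 3 treats the average power constraint and section 4 treats fixed power. Section 5 concludes. The theorems are proved in section 6, using lemmas from the appendix.

\section{Problem Setup}
There are $M\ge2$ networks on a square torus of side $L$ and area $n=L^2$, where $L$ is a multiple of 4. A link $\ell$ has a transmitter $x_\ell$ and a receiver $y_\ell$ at unit distance. The transmitters of network $i$ form a Poisson process of density $N\ge1$, and the link directions are independent and uniform. We write $\Phi_i$ for the links of network $i$. The $\Phi_i$ are independent, and $\Phi$ denotes the whole collection.

The pathloss exponent is $\alpha>2$ and the noise power is $\sigma^2>0$. Interference is treated as noise. Given powers $p_\ell\ge0$, the rate of link $\ell$ and the payoff of network $i$ are
\[
R_\ell=\log\Big(1+\frac{p_\ell}{\sigma^2+\sum_{k\ne\ell}p_k|x_k-y_\ell|^{-\alpha}}\Big),
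\qquad U_i=\frac1n\,\E\sum_{\ell\in\Phi_i}R_\ell .
\]
The sum over $k$ includes all networks. This is the variable-rate model of \cite{gt} without the dominant interferer approximation. A link with $p_\ell>0$ is \emph{active}.

\begin{definition} (Power Allocation Game)
Network $i$ observes a signal that includes $\Phi_i$. The joint law of the signals and $\Phi$ is fixed but arbitrary. A strategy chooses $(p_\ell)_{\ell\in\Phi_i}$ as a randomized function of the signal, subject to $\E[p_\ell\mid\Phi]\le1$ for every $\ell$.
\end{definition}

\begin{definition} (Scheduling Game)
Network $i$ observes only $\Phi_i$. A strategy chooses a random subset $S\subseteq\Phi_i$, whose links transmit at unit power while the others are silent.
\end{definition}

A Nash equilibrium (N.E.) is a profile in which no network can gain by switching to any other strategy. Signals are \emph{private} if network $i$ sees only $\Phi_i$. In that case a strategy is \emph{stationary} if the joint law of the links and their powers is translation invariant. A stationary N.E. is a N.E. made of stationary strategies; deviations from it need not be stationary. Random access is a stationary strategy of the Scheduling Game, and so is any protocol that coordinates a network's own links without reference to absolute position.

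Because the signals are arbitrary, the Power Allocation Game covers mixed and correlated equilibria. It also covers the Gaussian interference game played by networks. For this, let each signal consist of $\Phi$ and a common uniformly distributed frequency, so that a pure strategy gives each link a power spectral density. The deviations we use randomize among finitely many options, and by Lyapunov's convexity theorem they can be realized by subdividing the band. Our lower bound therefore applies to the pure equilibria of that game as well.

Let $U_c$ be the supremum of $\sum_iU_i$ over all jointly chosen random powers with $\E[p_\ell\mid\Phi]\le1$. It bounds the total payoff in both games. The letters $c,C$ denote positive constants that may change from line to line. They depend only on $\alpha$ unless we say otherwise, and never on $N$ or $L$.

\begin{theorem}\label{thm:coop} (Cooperative Throughput)
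We have $U_c\le C+n^{-1}\log(1+MNn/\sigma^2)$. If $\sigma^2\le MN$ then $U_c\ge c$.
\end{theorem}

In comparisons with $U_c$ we take $n$ large enough that the logarithmic term is at most 1. A throughput bounded away from zero is then within a constant factor of the optimum.

\section{Average Power Constraint}
Put $\rho=2^{1/\alpha}-1$. A strategy is \emph{separated} if, almost surely, the active transmitters of the network are more than $\rho$ apart. A separated network has at most $\kappa n$ active links, where $\kappa=4/(\pi\rho^2)$.

\begin{theorem}\label{thm:sep} (Separation)
In the Power Allocation Game, every strategy that is not separated is strictly dominated by a separated one.
\end{theorem}

A selfish network thus enforces a guard zone around each of its active transmitters, however many links it has and whatever its rivals do. The rivals benefit from the space this leaves.

\begin{theorem}\label{thm:all} (Throughput of every N.E.)
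Let $\alpha>2$, $M\ge2$, $N\ge1$ and $\sigma^2\le NM^{\alpha/2}$. For any signals, every N.E. of the Power Allocation Game satisfies
\[
\sum_{i=1}^M U_i\ \ge\ c\,M^{1-\alpha/2}.
\]
\end{theorem}

The condition on $\sigma^2$ includes the whole interference limited regime. The proof uses little of the equilibrium property. It needs only that the networks avoid dominated strategies, and that each does at least as well as it would with one fixed time division rule.

\begin{theorem}\label{thm:tight} (Tightness)
Fix $s\ge1$ and let $\sigma^2\ge N/s$. With private signals the Power Allocation Game has a stationary N.E., and every stationary N.E. satisfies $U_i\le C(\alpha,s)M^{-\alpha/2}$ for all $i$.
\end{theorem}

Here $N/\sigma^2$ is the SNR of a link that concentrates its power on a fraction $1/N$ of the band. Define the price of anarchy as $U_c$ divided by the infimum of $\sum_iU_i$ over all signals and all N.E. It is $O(M^{\alpha/2-1})$ whenever $\sigma^2\le NM^{\alpha/2}$, and it is $\Theta(M^{\alpha/2-1})$ for $N/s\le\sigma^2\le MN$. Nothing changes at $\alpha=4$.

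\section{Fixed Transmit Power}
In this section constants may depend on $\alpha$, $\sigma$ and $M$. All statements hold for $N\ge N_0$ and $L\ge L_0$, where $N_0$ and $L_0$ depend on the same parameters.

\subsection{Equilibria}
Separation is no longer free, because a silent link cannot pass its power to a neighbor. An efficient equilibrium exists nonetheless.

\begin{theorem}\label{thm:exist} (Efficient N.E. for all $\alpha>2$)
For every $\alpha>2$ and $M\ge2$, the Scheduling Game has a symmetric stationary N.E. in which $U_i\ge c$ for all $i$.
\end{theorem}

By comparison, the unique N.E. of the random access game in \cite{gt} has throughput of order $N^{1-\alpha/2}$ when $\alpha<4$. Giving the networks more freedom therefore makes an unboundedly better equilibrium available. Our next result says that there is nothing between these two orders.

\begin{theorem}\label{thm:gap} (Two Regimes)
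In every stationary N.E. of the Scheduling Game, either $U_i\ge c$ for all $i$, or $U_i\le CN^{1-\alpha/2}$ for all $i$.
\end{theorem}

We call these the \emph{efficient} and \emph{collapsed} regimes.

\begin{theorem}\label{thm:which} (Occurrence of Collapse)
\begin{enumerate}
\item[(a)] There is an absolute constant $\alpha_0$ such that for $M=2$ and $\alpha\ge\alpha_0$, every stationary N.E. is efficient.
\item[(b)] For every $\alpha>2$ and all $M\ge M_0(\alpha,\sigma)$, there is a collapsed stationary N.E.
\end{enumerate}
\end{theorem}

With many networks, efficient and collapsed equilibria therefore coexist. Part (a) is only qualitative, as our value of $\alpha_0$ is far beyond any physical exponent.

\subsection{Best Responses}
Fix a network whose rivals use stationary strategies. Their interference is independent of its links and has the same law at every point. Let $W$ be the sum of this interference, the noise $\sigma^2$, and an independent uniform variable on $[0,1]$. Define
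\[
\phi(t)=\E\frac1{t+W},\qquad I_\ell=\sum_{k\in S\setminus\{\ell\}}|x_k-y_\ell|^{-\alpha},\qquad F(S)=\sum_{\ell\in S}\phi(I_\ell).
\]
Since $\log(1+1/x)=\int_0^1dv/(x+v)$, the network's payoff is $\E F(S)/n$. A best response is thus a rule that almost surely picks a maximizer of $F$. The function $\phi$ is decreasing and convex, and $t\phi(t)$ is increasing. Moreover
\begin{equation}\label{eq:slope}
(1/\phi)'(t)=\E[(t+W)^{-2}]\big/\big(\E[(t+W)^{-1}]\big)^2\ge1 .
\end{equation}

Let $I_S(z)=\sum_{k\in S}|x_k-z|^{-\alpha}$. The rivals are affected only through the law of $I_S(0)$. Put $a_0=1/30000$.

\begin{theorem}\label{thm:br} (Best Responses)
For each $\delta\in(0,1/100]$ there are $\beta\ge2$, $C_2$ and $a_1>0$, depending only on $\delta,\alpha,\sigma$, such that the following holds for large $N$ and $L$. Set $h=1/\phi(\beta N)$ and $\tau=(\delta^2N/8)^{\alpha/2}$. Every stationary best response has payoff between $N/(4h)$ and $C_2N/h$, and satisfies at least one of:
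\begin{itemize}
\item[(A)] $\Prob(I_S(0)\le C_2N)\ge a_1$;
\item[(B)] $\Prob(I_S(0)\le4t)\ge a_0$ for some $t\in[\beta N,\beta N+70\delta h]$ with $\phi(t)\ge1/(2h)$;
\item[(C)] $h>\delta\tau$.
\end{itemize}
\end{theorem}

\subsection{Explanation of Behavior}
The number $h$ is the effective level of interference that a network faces. Under random access, the network can reduce its self-interference only by thinning its links everywhere, and this pays only for large $\alpha$. A scheduler has a better option. It can divide the plane into stripes, and use only the links that cross from a transmitting stripe to a receiving stripe. This keeps a third of the links and cuts the self-interference from order $N^{\alpha/2}$ to order $N$.

No schedule keeps appreciably more than a third of the links while holding their self-interference well below $N^{\alpha/2}$. So when $N\ll h\ll N^{\alpha/2}$, a best response can compete with stripes only by making its self-interference much smaller than $h$. It cannot confine this quiet to its own receivers. A fixed fraction of the plane becomes quiet, and the rivals gain from it. This is alternative (B). It drives $h$ down until $h$ is of order $N$, where throughput is constant.

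\section{Conclusion}
Competition between dense networks need not destroy throughput at any pathloss exponent above two. With average power budgets, every equilibrium loses only a factor determined by the number of networks. With fixed power an efficient equilibrium always exists, although collapsed ones may exist too.

Several questions remain. Our results concern exact equilibria, equal densities and ranges, and channels without fading. A network cannot react to a rival's transmissions within the same slot, so the particular carrier sensing game simulated in \cite{gt} is not a special case. The constants in section 4 are poor. Finally, we have not decided whether two networks with fixed power can collapse at moderate $\alpha$.

\section{Proofs}
We use the Mecke formula for Poisson processes \cite{lp} without comment, often with the bound $\int_{|z|\ge r}|z|^{-\alpha}dz\le2\pi r^{2-\alpha}/(\alpha-2)$. We begin with theorem \ref{thm:sep}, on which theorem \ref{thm:coop} relies.

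\subsection{Theorem \ref{thm:sep}}
Suppose links 1 and 2 of a network are active and $|x_1-x_2|\le\rho$. Both cross gains are then at least $(1+\rho)^{-\alpha}=1/2$. Change their powers to $p_1+t$ and $p_2-t$, for $t\in[-p_1,p_2]$, and hold all other powers fixed. Let $a\ge1/2$ be the gain from $x_2$ to $y_1$, and let $X(t)$ be the noise plus interference at $y_1$. For interior $t$,
\[
R_1''(t)=\frac{a^2}{X(t)^2}-\frac{(1-a)^2}{(X(t)+p_1+t)^2}>0,
\]
because $|1-a|\le a$. Likewise $R_2''>0$. Every other rate is a convex function of an interference that is affine in $t$. So the network's sum rate is strictly convex in $t$, whatever powers the rivals use.

Take $t=p_2$ with probability $p_1/(p_1+p_2)$, and $t=-p_1$ otherwise. Then $\E t=0$, so every power budget is preserved and the expected sum rate strictly increases. One of the two links is switched off. After finitely many repetitions the active set is separated.

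\subsection{Theorem \ref{thm:coop}}
Regard all the links as one network, of density $MN$. For the lower bound, lemma \ref{lem:tdm} and Jensen's inequality give $U_c\ge MN/(\sigma^2+bMN)\ge1/(1+b)$.

For the upper bound, the preceding proof lets us assume that at most $\kappa n$ links are active. Rank them by power, breaking ties arbitrarily. The top link has rate at most $\log(1+\sum_kp_k/\sigma^2)$, whose mean is at most $\log(1+MNn/\sigma^2)$. For any other active link, let $D_\ell$ be the distance from $x_\ell$ to the nearest transmitter of higher rank. Then
\[
R_\ell\le\log(1+(1+D_\ell)^\alpha)\le\log2+\alpha D_\ell .
\]
Transmitters with $D_\ell\ge r$ are at least $r$ apart, so there are at most $Cn/r^2$ of them. Hence $\sum_\ell D_\ell\le\kappa n+\int_1^\infty Cnr^{-2}dr\le Cn$.

\subsection{Theorem \ref{thm:all}}
In a N.E. all strategies are separated, so at most $\kappa Mn$ links are active. Let $J_\ell$ be the interference at $y_\ell$ from the networks that do not own $\ell$. No network gains by deviating to the rule of lemma \ref{lem:tdm}, so
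\begin{equation}\label{eq:sum}
\sum_iU_i\ge\frac1n\E\sum_{\ell\in\Phi}\frac1{\sigma^2+B_\ell+J_\ell}.
\end{equation}
Set $N_*=300\kappa$ and $\epsilon^2=1/(4\pi N_*)$. Tile the torus by squares of side $r\in[\epsilon/(2\sqrt M),\epsilon/\sqrt M]$. The number of receivers in a square is Poisson with mean $\mu=MNr^2\le N\epsilon^2$.

Call a link \emph{covered} if an active rival transmitter is within $r$ of its receiver. We claim that the expected number of covered links is at most $MNn/4$. If $N\le N_*$, a receiver has a rival transmitter within $r$ with probability at most $\pi\mu\le1/4$, and the claim follows. If $N>N_*$, note that the covered receivers lie in at most $9\kappa Mn$ squares. However these squares are chosen, Cauchy--Schwarz bounds the expected number of receivers in them by
\[
\Big(9\kappa Mn\cdot\frac n{r^2}(\mu^2+\mu)\Big)^{1/2}\le MNn\sqrt{9\kappa(\epsilon^2+1/N)}\le MNn/4 .
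\]

Let $J'_\ell$ be the part of $J_\ell$ due to transmitters farther away than $r$. Since $\E[p_k\mid\Phi]\le1$,
\[
\E\sum_{\ell\in\Phi}J'_\ell\le MNn\cdot MN\frac{2\pi r^{2-\alpha}}{\alpha-2}\le MNn\cdot CNM^{\alpha/2}.
\]
Also $\E\sum_\ell B_\ell\le MNn\cdot bN$ and $\sigma^2\le NM^{\alpha/2}$. By Markov's inequality, for a large enough $C$ the expected number of links with $\sigma^2+B_\ell+J'_\ell>CNM^{\alpha/2}$ is at most $MNn/4$.

An uncovered link has $J_\ell=J_\ell'$. So in expectation at least $MNn/2$ terms of (\ref{eq:sum}) are at least $1/(CNM^{\alpha/2})$, which proves the theorem.

\subsection{Theorem \ref{thm:tight}}
Existence follows from lemma \ref{lem:fix}, applied to the set of all stationary strategies. Consider any stationary N.E., and let constants depend on $\alpha$ and $s$. Fix network $i$. Let $NZ$ be the noise plus rival interference at a given point, so that $Z\ge1/s$. Lemma \ref{lem:tdm} and Jensen's inequality give
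\begin{equation}\label{eq:low}
U_i\ge\E\frac1{Z+b}.
\end{equation}

We first show that network $i$ keeps a positive density of strong transmitters. Let $\nu(dq)$ be the mean number per unit area of its active links with $p_\ell/N\in dq$. Then $\nu$ has mass at most $\kappa$, and $\int q\,d\nu\le1$. Put $\theta=1/(2+2bs)$. Call a link \emph{strong} if $q\ge\theta/\kappa$, and let $\lambda$ be the density of strong links. The remaining links contribute some $t\le\theta$ to $\int q\,d\nu$. Dropping self-interference and using concavity,
\[
U_i\le\E\Big[\frac tZ+\lambda\log\Big(1+\frac{1-t}{\lambda Z}\Big)\Big].
\]
This is increasing in $t$. Put $D=(1-\theta)/\lambda$, with $D=\infty$ if $\lambda=0$. As $\log(1+x)\le x/\sqrt{1+x}$,
\[
U_i\le\E\frac{g(Z)}Z,\qquad g(z)=\theta+(1-\theta)\sqrt{\frac z{z+D}} .
\]
Suppose $D>8b/\theta^2$. For $1/s\le z\le8b$ we have $g(z)<2\theta\le z/(z+b)$. For $z>8b$ we have
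\[
1-g(z)\ge\frac1{4(1+z/D)}>\frac b{z+b}.
\]
So $g(z)<z/(z+b)$ for all $z\ge1/s$, contradicting (\ref{eq:low}). Hence $\lambda\ge c$, and this holds for every network.

A disc of radius $r\le\rho/2$ contains at most one active transmitter of a given network. It therefore contains a strong one with probability at least $c\pi r^2$. Let $\xi$ be the distance from the origin to the nearest strong transmitter of a rival of $i$. By independence, $\Prob(\xi>r)\le e^{-(M-1)c\pi r^2}$ for $r\le\rho/2$. Since $Z\ge\max(1/s,(\theta/\kappa)\xi^{-\alpha})$,
\[
U_i\le\E[1/Z]\le C\,\E\min(\xi,\rho/2)^\alpha\le CM^{-\alpha/2}.
\]

\subsection{Theorem \ref{thm:br}}
Constants here depend on $\delta,\alpha,\sigma$. Take $\beta$ from lemma \ref{lem:stripe}. That lemma shows that a best response satisfies
\begin{equation}\label{eq:third}
\E F(S)\ge(1/3-\delta)Nn/h,
\end{equation}
which gives the lower bound on the payoff.

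Tile the torus by unit squares. Suppose a square $Q$ contains $K\ge1$ active receivers of the network. If $k\in S$ has either endpoint in $Q$, then $y_k$ is within distance 4 of their $K$ transmitters, so $I_k\ge4^{-\alpha}(K-1)$. As $W\ge\sigma^2$,
\begin{equation}\label{eq:local}
I_k+W\ge(K+W)/C_1,\qquad C_1=\max(4^\alpha,1+\sigma^{-2}).
\end{equation}
The receivers in $Q$ thus contribute at most $C_1K\phi(K)\le C_1\max(K,\beta N)/h$ to $F$. Taking expectations gives the upper bound on the payoff.

Let $\mathcal E$ be the event $W\le\beta N/\delta$. Write $\phi=\phi_1+\phi_2$, where $\phi_1(t)=\E[(t+W)^{-1};\mathcal E]$, and split $F=F_1+F_2$ in the same way. There are two cases.

\medskip\noindent\emph{Case 1: $\E F_1(S)<\delta Nn/h$.} We assume that (C) fails and prove (B). Define $t>\beta N$ by $\phi(t)=(1-40\delta)/h$. By (\ref{eq:slope}),
\[
t\le\beta N+\frac{40\delta h}{1-40\delta}\le\beta N+70\delta h .
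\]
Also $\phi(\tau)\le1/\tau\le\delta/h$, so $t<\tau$. Off $\mathcal E$ we have $\beta N+W\le(1+\delta)W$, and hence $\phi_2(0)\le(1+\delta)/h$.

Let $GNn$ be the expected number of $\ell\in S$ with $I_\ell\le t$. Each contributes at most $(1+\delta)/h$ to $F_2$. By lemma \ref{lem:count}, the links with $t<I_\ell<\tau$ number at most $(1/3+2\delta-G)Nn$ in expectation, and each contributes at most $(1-40\delta)/h$. All other links contribute at most $\delta/h$ each. Comparing with (\ref{eq:third}),
\[
\tfrac13-2\delta\le(1+\delta)G+(1-40\delta)(\tfrac13+2\delta-G)+\delta .
\]
It follows that $41G\ge25/3$, so $G>1/5$.

An active link with $I_\ell\le t$ has $I_S(y_\ell)=I_\ell+1\le2t$, and $2t\le N^{\alpha/2}$. Lemma \ref{lem:transfer} and stationarity now give $1/5\le1/10+3000\,\Prob(I_S(0)\le4t)$. This is (B).

\medskip\noindent\emph{Case 2: $\E F_1(S)\ge\delta Nn/h$.} We prove (A). From the definition of $h$,
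\[
\Prob(\mathcal E)\le(\beta+\beta/\delta)N/h .
\]
For a unit square $Q$ define
\[
Y_Q=\sum_{\ell\in S,\ y_\ell\in Q}\frac1{I_\ell+W},\qquad F_Q=\E_W[Y_Q;\mathcal E],
\]
where $\E_W$ averages over $W$ alone. By (\ref{eq:local}) we have $Y_Q\le C_1$, so $F_Q\le CN/h$. As $\sum_QF_Q=F_1(S)$, the expected number of squares with $F_Q\ge\delta N/(2h)$ is at least $cn$. Discard the squares containing more than $2N$ of the network's receivers. Their expected number is at most $n/N$, so for large $N$ at least $cn/2$ squares remain in expectation.

Let $Q$ be one of these, with $K\le2N\le\beta N$ active receivers. Two applications of Cauchy--Schwarz give
\begin{equation}\label{eq:harm}
\sum_{\ell\in S,\ y_\ell\in Q}|\phi'(I_\ell)|\ge\frac{\E_W[Y_Q^2]}K\ge\frac{F_Q^2}{K\,\Prob(\mathcal E)}\ge\frac{cN}{hK}.
\end{equation}
Divide $Q$ into subsquares of side $\epsilon\le1/2$. The receivers in some subsquare $Q'$ carry a fraction at least $\epsilon^2$ of the sum in (\ref{eq:harm}).

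Suppose $k\in S$ has $x_k\in Q'$. Then $y_k\notin Q'$. By convexity of $\phi$, removing $k$ raises the other terms of $F$ by at least
\[
(\sqrt2\epsilon)^{-\alpha}\epsilon^2\,\frac{cN}{hK}.
\]
By (\ref{eq:local}), the term that is lost is $\phi(I_k)\le C_1\phi(K)\le C_1\beta N/(hK)$. Since $\alpha>2$, we can fix $\epsilon$ so small that the gain exceeds the loss. As $S$ maximizes $F$, the subsquare $Q'$ has no active transmitter.

On the central square of side $\epsilon/2$ in $Q'$, we therefore have $I_S\le\bar I$, where $\bar I(z)$ is the sum of $|x_k-z|^{-\alpha}$ over all the network's links with $|x_k-z|\ge\epsilon/4$. These central squares have expected total area at least $2a_1n$ for some constant $a_1>0$. Since $\E\bar I(z)\le CN$, the set $\{\bar I>C_2N\}$ has expected area at most $a_1n$ when $C_2$ is large. So $\{I_S\le C_2N\}$ has expected area at least $a_1n$, and stationarity gives (A).

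\subsection{Theorem \ref{thm:exist}}
Write $I^{(j)}$ for the interference that network $j$ creates at the origin. If each rival $j$ of network $i$ has $\Prob(I^{(j)}\le t_j)\ge a$, independence gives
\begin{equation}\label{eq:h}
h_i\le a^{-(M-1)}\Big(\beta N+\sigma^2+1+\sum_{j\ne i}t_j\Big).
\end{equation}
Apply theorem \ref{thm:br} with $\delta=(a_0/2)^{M-1}/(600M)$. For a large constant $\Lambda\ge8\beta$, let $\mathcal K$ be the set of stationary strategies with
\[
\frac{\Prob(I_S(0)\le C_2N)}{a_1}+\frac{\Prob(I_S(0)\le\Lambda N)}{a_0}\ge1 .
\]
It is convex and contains the silent strategy. It is weakly closed because both events are closed.

Suppose all rivals use the same strategy in $\mathcal K$. One of the two terms above is at least $1/2$. If it is the first, (\ref{eq:h}) gives $h\le CN$ with $C$ independent of $\Lambda$. If it is the second, then for large $\Lambda$ it gives $h\le(2/a_0)^{M-1}M\Lambda N$. So $\Lambda$ can be fixed such that in both cases
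\[
h\le\Lambda N/(600\delta).
\]
Since $\alpha>2$, alternative (C) fails for large $N$. In alternative (B) we have $4t\le4\beta N+280\delta h\le\Lambda N$. Thus every stationary best response lies in $\mathcal K$.

Lemma \ref{lem:fix} provides a symmetric N.E. in $\mathcal K$. Its payoffs satisfy $U_i\ge N/(4h)\ge150\delta/\Lambda$.

\subsection{Theorem \ref{thm:gap}}
For any fixed $\delta$, a network satisfying (C) has $U_i\le CN^{1-\alpha/2}$.

We first show that either all networks have $U_i\ge c$, or some network has $U_i\le CN^{1-\alpha/2}$. Define $\delta_1,\dots,\delta_{M+1}$ recursively by
\[
m_k=\min\{a_0,a_1(\delta_1),\dots,a_1(\delta_{k-1})\},\qquad\delta_k=m_k^{M-1}/(600M).
\]
Let $\mathcal G_k$ be the set of networks satisfying (A) for at least one of $\delta_1,\dots,\delta_k$, with $\mathcal G_0$ empty. These sets increase, so $\mathcal G_k=\mathcal G_{k-1}$ for some $k\le M+1$.

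Work with $\delta=\delta_k$, and suppose no network satisfies (C). Let $H=\max_ih_i$. Networks in $\mathcal G_{k-1}$ have $\Prob(I^{(j)}\le CN)\ge m_k$. All the others satisfy (B), so they have $\Prob(I^{(j)}\le CN+280\delta_kH)\ge m_k$. By (\ref{eq:h}), $H\le CN+H/2$. As $H$ is finite, $H\le2CN$, and every $U_i\ge c$.

It remains to show that one collapsed network forces the rest to collapse. Take $\delta=1/100$, and let $i$ be a network with the largest payoff. If it satisfies (C), we are done. Otherwise, consider any $j\ne i$. We can couple so that $W_j\le W_i+I^{(i)}$, with $I^{(i)}$ independent of $W_i$. Hence for every $u\ge0$,
\[
1/h_j\ge\Prob(I^{(i)}\le u)\,\E\frac1{\beta N+u+W_i}.
\]
Take $u=C_2N$ under (A) and $u=4t$ under (B). Since $v\phi(v)$ is increasing, the right side is at least $c/h_i$ in both cases. Thus $U_j\ge cU_i$ for all $j$, and the theorem follows.

\subsection{Theorem \ref{thm:which}}
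(a) Take $\delta=a_0/1200$ and $\alpha_0=32\pi e/\delta^2$. Let $r^2=\alpha/(2\pi N)$. With probability $e^{-\alpha/2}$ the rival has no transmitter within $r$ of the origin. Given this, its mean interference is at most $\alpha r^{-\alpha}/(\alpha-2)\le2r^{-\alpha}$, even if all its links are active. For large $N$ we have $\beta N+\sigma^2+1\le r^{-\alpha}$. Jensen's inequality then gives
\[
h\le3(2\pi eN/\alpha)^{\alpha/2}\le3\cdot2^{-\alpha/2}\tau\le\delta\tau .
\]
So neither network satisfies (C). If both satisfy (B), then (\ref{eq:h}) gives $H\le CN+H/4$ for $H=\max(h_1,h_2)$. If one satisfies (A), the other has $h\le CN$. In either case some network has payoff at least $c$, and by theorem \ref{thm:gap} the equilibrium is efficient.

\medskip\noindent
(b) Constants here depend on $\alpha$ and $\sigma$ but not on $M$. Let $f(z)=\min\{1,|z|^{-\alpha}/(\gamma N^{\alpha/2})\}$, where $\gamma=\gamma(\alpha)$ is so large that $N\int f\le1/20$. For two links of one network put
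\[
g(\ell,k)=f(x_k-y_\ell)+f(x_\ell-y_k).
\]
Call $\ell$ \emph{safe} if $\sum_{k\ne\ell}g(\ell,k)<1$, the sum being over all links of its network. The gains into $y_\ell$ from the other transmitters, and out of $x_\ell$ to the other receivers, then total less than $\gamma N^{\alpha/2}$. So adding a safe link to any set $S$ not containing it increases $F$ by at least
\begin{equation}\label{eq:safe}
\phi(0)-\gamma N^{\alpha/2}|\phi'(0)| .
\end{equation}

Let $B$ be a disc of radius at most 1, and put $\mu=N|B|$. The number of unsafe links with transmitter in $B$ is at most
\[
X=\sum_{x_\ell\in B}\sum_{k\ne\ell}g(\ell,k),\qquad\E X\le\mu/10 .
\]
This is a Poisson $U$-statistic of order two. Its symmetrized kernel $\tilde g$ satisfies $\tilde g\le2$ and $\int\tilde g(\ell,\cdot)\le1/10$, with integrals taken against the intensity of the links. The variance formula for such statistics \cite{lp} gives
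\[
\operatorname{Var}X=4\int\Big(\int\tilde g\Big)^2+2\iint\tilde g^2\le\mu .
\]
If $B$ has no safe transmitter, then either it has at most $\mu/2$ transmitters or $X\ge\mu/2$. By Chebyshev's inequality this has probability at most $C/\mu$. For $\mu\le1/2$, the probability that $B$ has a safe transmitter is at least $\mu e^{-\mu}-\E X\ge\mu/2$. Combining these bounds with monotonicity in the radius,
\[
\Prob(B\text{ has no safe transmitter})\le(1+c\mu)^{-1}.
\]

Let $\mathcal K$ be the set of stationary strategies that activate every safe link. It is nonempty and convex. It is closed because the event that some safe link is silent is open. Suppose the rivals use strategies in $\mathcal K$, and let $\xi$ be the distance from the origin to their nearest safe transmitter. Then $1/W\le C\min(\xi,1)^\alpha$. For $M\ge2\alpha+3$,
\[
|\phi'(0)|=\E W^{-2}\le C\int_0^1\frac{r^{2\alpha-1}\,dr}{(1+cNr^2)^{M-1}}\le C(MN)^{-\alpha}.
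\]
The empty disc argument of part (a), with $r^2=1/(MN)$, gives $\phi(0)\ge c(MN)^{-\alpha/2}$. So (\ref{eq:safe}) is positive once $M\ge M_0(\alpha,\sigma)$, and every stationary best response lies in $\mathcal K$. Lemma \ref{lem:fix} provides a N.E. in $\mathcal K$, and there
\[
U_i\le N\phi(0)\le N(\E W^{-2})^{1/2}\le CN^{1-\alpha/2}.
\]

\section{Appendix}
\begin{lemma}\label{lem:tdm}
In the Power Allocation Game, network $i$ has a strategy depending only on $\Phi_i$ whose payoff is at least
\[
\frac1n\E\sum_{\ell\in\Phi_i}\frac1{\sigma^2+B_\ell+J_\ell}
\]
against any rival strategies. Here $J_\ell$ is the rival interference at $y_\ell$. The $B_\ell\ge0$ are functions of $\Phi_i$ with $\E\sum_\ell B_\ell\le bN^2n$, where $b=b(\alpha)\ge1$.
\end{lemma}
\begin{proof}
Color the unit squares with 16 colors, with period 4 in each direction. Let $n_Q$ be the number of the network's receivers in $Q$. Choose a color uniformly. In each nonempty square $Q$ of that color choose one receiver uniformly, and give its link power $16n_Q$. Each link then has mean power 1.

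Distinct squares of one color are at least 3 apart. So the signal plus self-interference at a chosen receiver $y_\ell\in Q$ is at most
\[
B_\ell=16n_Q+\sum_{Q'}16n_{Q'}(\operatorname{dist}(Q,Q')-1)^{-\alpha},
\]
where $Q'$ ranges over the other squares of that color. Link $\ell$ is chosen with probability $1/(16n_Q)$, and $\log(1+x)\ge x/(1+x)$. This gives the payoff bound. The bound on $\E\sum B_\ell$ follows from $\E n_Qn_{Q'}\le2N^2$ and $\alpha>2$.
\end{proof}

\begin{lemma}\label{lem:fix}
Consider either game with private signals. Identify a strategy with the joint law of the links and their powers, under the weak topology. Against stationary rivals a stationary best response exists. Let $\mathcal K$ be a nonempty closed convex set of stationary strategies. Suppose that whenever all rivals use one strategy from $\mathcal K$, every stationary best response is in $\mathcal K$. Then $\mathcal K$ contains the strategy of a symmetric N.E.
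\end{lemma}
\begin{proof}
This is the distributional strategy argument of Milgrom and Weber \cite{mw}. The laws in question have a fixed marginal $\Phi_i$, and are tight by Markov's inequality. The power constraint says that $\E\sum_\ell p_\ell f(\ell,\Phi_i)\le\E\sum_\ell f(\ell,\Phi_i)$ for all bounded continuous $f\ge0$, and this is preserved under weak limits. So the strategy set is convex and compact.

The sum rate is continuous except where a transmitter coincides with a receiver, which has probability zero under every profile. Since $\log^2(1+x)\le x$, its second moment is at most $\E|\Phi_i|^2/\sigma^2$. A profile is the product of the individual laws. Hence the payoffs are jointly continuous, and affine in each strategy.

Best responses therefore exist. Against stationary rivals, averaging one over all translations makes it stationary. The map from a strategy in $\mathcal K$ to the set of its stationary best responses has nonempty convex values in $\mathcal K$ and a closed graph. On a nonempty compact convex subset of a locally convex Hausdorff space, such a map has a fixed point \cite{gl}.
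\end{proof}

The remaining lemmas concern one network in the Scheduling Game, with $\delta\in(0,1/100]$. The constant $1/3$ in the next two is that of \cite{bhmr}.

\begin{lemma}\label{lem:stripe}
There is $\beta=\beta(\delta,\alpha)\ge2$ such that, for large $L$, some schedule has $\E F(S)\ge(1/3-\delta)Nn\,\phi(\beta N)$.
\end{lemma}
\begin{proof}
Cut the plane into parallel stripes of width $w=\sqrt3/2$, and let $A$ be the union of alternate stripes. A randomly placed unit segment with horizontal extent $d$ has exactly one end in $A$ with probability $d/w$ if $d\le w$, and $2-d/w$ otherwise. The average over directions is
\[
\frac2\pi\Big(\int_0^{\pi/6}\Big(2-\frac{\cos\theta}w\Big)d\theta+\int_{\pi/6}^{\pi/2}\frac{\cos\theta}w\,d\theta\Big)=\frac23 .
\]
By symmetry, a third of all links have $x_\ell\notin A$ and $y_\ell\in A$.

Draw these stripes on the torus. The seam affects a fraction $O(1/L)$ of the links. Schedule the links with $x_\ell\notin A$ and with $y_\ell$ at distance at least $\delta/4$ from the complement of $A$. For large $L$ their expected number is at least $(1/3-\delta)Nn$. Each sees mean self-interference at most $2\pi N(\delta/4)^{2-\alpha}/(\alpha-2)$, which we bound by $\beta N$. Now apply Jensen's inequality to $\phi$.
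\end{proof}

\begin{lemma}\label{lem:count}
For large $N$ and any schedule, $\E\,\#\{\ell\in S:I_\ell<\tau\}\le(1/3+2\delta)Nn$, where $\tau=(\delta^2N/8)^{\alpha/2}$.
\end{lemma}
\begin{proof}
For a measurable set $A$, let $X_A$ count the network's links with $x_\ell\notin A$ and $y_\ell\in A$. Consider a uniformly placed, cyclically directed, unit equilateral triangle. Each of its edges is distributed like a link, and at most one of them enters $A$ from outside. So $X_A$ is Poisson with mean at most $Nn/3$.

Tile the torus by squares of side $r\in[1/(\delta\sqrt N),2/(\delta\sqrt N)]$. For large $N$ their diameter is less than 1. If $I_\ell<\tau\le(\sqrt2r)^{-\alpha}$, the square containing $y_\ell$ has no active transmitter. So every link to be counted contributes to $X_A$, where $A$ is the union of the squares without active transmitters. There are at most $2^{\delta^2Nn}$ unions of squares. Maximizing over all of them,
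\[
\E\max_AX_A\le\frac1\delta\log\sum_A\E e^{\delta X_A}\le Nn\Big(\delta\log2+\frac{e^\delta-1}{3\delta}\Big)\le\Big(\frac13+2\delta\Big)Nn .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:transfer}
For large $N$, any schedule and any $0<u\le N^{\alpha/2}$,
\[
\E\,\#\{\ell\in\Phi_i:I_S(y_\ell)\le u\}\le\frac{Nn}{10}+3000N\,\E\,|\{z:I_S(z)\le2u\}| .
\]
\end{lemma}
\begin{proof}
Tile the torus by squares of side $r\in[N^{-1/2}/(8\alpha),N^{-1/2}/(4\alpha)]$. For a set $S$ of links, let $H_S$ be the union of the squares that meet $\{I_S\le u\}$. If $I_S(y)\le u$, all transmitters of $S$ are at least $N^{-1/2}$ from $y$. Moving $y$ within its square multiplies each of these distances by at least $1-1/(2\alpha)$, and $(1-1/(2\alpha))^\alpha\ge1/2$. Hence $I_S\le2u$ on $H_S$.

Condition on the positions of the network's $k$ transmitters. These determine $H_S$ for each of the $2^k$ sets $S$. Let $\omega_x$ be the uniform probability measure on the unit circle about $x$, and put $m=\sum_\ell\omega_{x_\ell}$. For fixed $S$, the number $X_S$ of receivers in $H_S$ is a sum of independent indicators with total mean $m(H_S)$. So $\exp(10X_S-e^{10}m(H_S))$ has conditional mean at most 1. Summing over $S$ and using Jensen's inequality,
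\[
\E\max_S\big(10X_S-e^{10}m(H_S)\big)\le Nn\log2 .
\]
Therefore any schedule satisfies $\E X_S\le0.07Nn+3000\,\E m(H_S)$.

Finally, $m(H_S)\le N|H_S|+\sum_Q|m(Q)-Nr^2|$, where $Q$ ranges over the squares. The variable $m(Q)$ has mean $Nr^2$. Since $\omega_x(Q)\le r$, its variance is $N\int\omega_x(Q)^2dx\le Nr^3$. The expectation of the sum over $Q$ is thus at most $Nn/\sqrt{Nr}$. As $Nr\ge\sqrt N/(8\alpha)$, this is less than $10^{-5}Nn$ for large $N$, and the lemma follows.
\end{proof}

\end{document}
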